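\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\gl}{\mathbf{gl}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{\alph{enumi})}

\title{Singularities on the boundary of the stability domain:\\
a complete classification in every dimension}
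\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider linear differential equations $\dot x=Ax$ on $\R^n$, where $A$ may have any Jordan structure on the imaginary axis. Hoveijn and Kirillov stratified the set of non-hyperbolic matrices near the semi-simple $1$:$1$ resonance in dimension four and determined its singularities. For every $n$ we find the coarsest Whitney stratification of this critical set and of the boundary of the stability domain, and we classify all their singularities. The local homeomorphism type of the critical set determines the Jordan structure on the imaginary axis, except that a simple zero eigenvalue cannot be told from a simple imaginary pair. For the stability boundary the $C^1$ and analytic classifications agree, and there is exactly one further identification: a zero eigenvalue with a single Jordan block of size two cannot be told from two simple pairs. We also give the complete bi-Lipschitz classification of the stability boundary, and count the singularities in generic families with any number of parameters.
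\end{abstract}

\section{Introduction}

\subsection{Setting}
Let $A\in\gl(n,\R)$ be the linear part of a vector field at a stationary point. When the vector field depends on parameters, stability and bifurcation of this point are governed by the \emph{stability domain} and the \emph{critical set}
\begin{align*}
\Sigma&=\{A\in\gl(n,\R)\mid \text{all eigenvalues of $A$ have negative real part}\},\\
C&=\{A\in\gl(n,\R)\mid \text{some eigenvalue of $A$ has real part zero}\}.
\end{align*}
The stability boundary is $\partial\Sigma=\cl\Sigma\cap C$. Both $C$ and $\partial\Sigma$ are singular where several eigenvalues, other than one conjugate pair, reach the imaginary axis together.

Arnol'd \cite{A1,A2} reduced the study of these singularities to versal unfoldings and listed those of $\partial\Sigma$ in generic families with at most three parameters. Levantovskii \cite{L1,L2,L3} described tangent cones, continued the list to four parameters and showed that it is finite for each number of parameters. (We know these three papers through later accounts.) Mailybaev and Seyranian \cite{MS} made the description in low codimension quantitative. For the topology of the corresponding sets of polynomials see \cite{Vi}.

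Hoveijn and Kirillov \cite{HK} proposed to order the problem by the dimension of the phase space. They treated a matrix $L\in\gl(4,\R)$ with a semi-simple double pair of imaginary eigenvalues. Their main result is a Whitney stratification of a $3$-sphere in a reduced unfolding of $L$, with its incidence diagram and the singularities of the critical set. The survey \cite{KV} discusses this result and its applications.

\subsection{Motivation and main questions}
Versal unfoldings show that the Jordan structure on the imaginary axis determines the singularity. The converse fails: Arnol'd's list contains the dihedral angle both for two simple imaginary pairs and for a nilpotent block of size two. A list of Jordan structures is therefore not yet a classification. Nor is it clear that a stratification by Jordan structures has no superfluous strata. This raises three questions.
\begin{itemize}
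\item[1.] Which Jordan structures give the same singularity of $C$, or of $\partial\Sigma$?
\item[2.] How does the answer depend on the smoothness of the equivalence?
\item[3.] Which strata must be present in every Whitney stratification?
\end{itemize}
We answer them without restriction on dimension, codimension or Jordan structure. To our knowledge, a list without repetitions was available only for diffeomorphisms and in low codimension. The local model, the incidence relation and Whitney regularity are adaptations of classical results \cite{A1,MP,Gi}. What is new is the three classification theorems below and the minimality of the stratification.

\subsection{Organization}
Section \ref{sec:res} states the results. Section \ref{sec:meth} collects the tools and proves the combinatorial lemmas. In section \ref{sec:unf} we construct local models and reduce the classification to three kinds of exceptional pairs. These are excluded for $C$ in section \ref{sec:crit} and for $\partial\Sigma$ in section \ref{sec:stab}. Section \ref{sec:L} returns to the $1$:$1$ resonance.

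\section{Statement of results}\label{sec:res}
For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ and $k\ge0$ put
\[
h_k(\lambda)=\sum_{i>k}\lambda_i,\qquad |\lambda|=h_0(\lambda),\qquad d(\lambda)=\sum_i(2i-1)\lambda_i .
\]

\begin{definition}
A \emph{prime} of \emph{size} $|\lambda|\geq 1$ is a symbol $0[\lambda]$ (a \emph{real} prime, with field $\K=\R$) or $\beta[\lambda]$ (a \emph{complex} prime, with field $\K=\C$). A \emph{type} is a commutative monomial in primes with at most one real factor. The empty type is $1$.

The type of $A\in\gl(n,\R)$ has a factor $0[\lambda]$ if $0$ is an eigenvalue with Jordan blocks of sizes $\lambda_i$. It has a factor $\beta[\lambda]$ for each eigenvalue $i\omega$, $\omega>0$, with Jordan blocks of sizes $\lambda_i$. The set of matrices of type $\tau$ is $T_\tau$.
\end{definition}

Thus $L$ has type $\beta[1,1]$, while two distinct simple pairs have type $\beta[1]^2$. Define $H_k$ and $c$ on primes by
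\[
H_k(0[\lambda])=h_k(\lambda),\quad H_k(\beta[\lambda])=2h_k(\lambda),\quad c(0[\lambda])=d(\lambda),\quad c(\beta[\lambda])=2d(\lambda)-1,
\]
and extend them additively to types. The types that occur in $\gl(n,\R)$ are those with $H_0\le n$.

\begin{definition}
For a prime $\pi$ we write $\sigma\le\pi$ if $H_k(\sigma)\le H_k(\pi)$ for all $k\ge0$ and, in case $\pi$ is complex, $\sigma$ has no real factor. We write $\sigma\le\pi_1\cdots\pi_r$ if $\sigma=\sigma_1\cdots\sigma_r$ with $\sigma_j\le\pi_j$ for all $j$.
\end{definition}

\begin{theorem}\label{thm:strat}
Each non-empty $T_\tau$ is an analytic submanifold of codimension $c(\tau)$, and $\cl{T_\sigma}=\bigcup_{\tau\ge\sigma}T_\tau$. The connected components of the $T_\tau$ form a Whitney stratification of $\gl(n,\R)$. Those contained in $C$ form the coarsest Whitney stratification of $C$: every connected stratum of any Whitney stratification of $C$ lies in one of them. In the same sense, those contained in $\partial\Sigma$ form the coarsest Whitney stratification of $\partial\Sigma$.
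\end{theorem}

We compare germs at matrices $A$ and $A'$ whose sizes may differ. In the next three theorems all germs are taken \emph{up to multiplication by a Euclidean space}. An equivalence is \emph{ambient} if it is defined on the surrounding vector spaces.

\begin{theorem}\label{thm:top}
For $A,A'\in C$ the following are equivalent.
\begin{enumerate}
\item The germs of $C$ at $A$ and $A'$ are homeomorphic.
\item They are related by an ambient analytic diffeomorphism.
\item The types of $A$ and $A'$ agree after replacing $0[1]$ by $\beta[1]$.
\end{enumerate}
\end{theorem}

The stability boundary is a topological manifold, so its local topology says nothing. Its metric says almost everything. We call the four primes with $H_0\le2$,
\[
0[1],\quad \beta[1],\quad 0[2],\quad 0[1,1],
\]
\emph{tame}, and all other primes \emph{wild}. Each type $\tau$ is the product of its \emph{tame part} and its \emph{wild part} $w(\tau)$.

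\begin{theorem}\label{thm:lip}
For $A,A'\in\partial\Sigma$ the following are equivalent.
\begin{enumerate}
\item The germs of $\partial\Sigma$ at $A$ and $A'$ are bi-Lipschitz homeomorphic for the Euclidean distance.
\item The germs of $\Sigma$ are related by an ambient bi-Lipschitz homeomorphism.
\item The wild parts of the two types are equal, and the tame parts are both empty or both non-empty.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:smooth}
For $A,A'\in\partial\Sigma$ the following are equivalent.
\begin{enumerate}
\item The germs of $\partial\Sigma$ at $A$ and $A'$ are related by an ambient $C^1$ diffeomorphism.
\item The germs of $\Sigma$ are related by an ambient analytic diffeomorphism.
\item The types agree after replacing $0[1]$ by $\beta[1]$ and $0[2]$ by $\beta[1]^2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
Let $n\ge2p$. In generic $p$-parameter families in $\gl(n,\R)$, the stability domain has exactly $g_1+\dots+g_p$ germs at boundary points up to diffeomorphism, the smooth one included. Here
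\begin{align*}
\sum_{c\ge0}g_cx^c&=\Big(1-x-x^2+\sum_{\lambda}x^{d(\lambda)}\Big)\prod_{\lambda}\frac1{1-x^{2d(\lambda)-1}}\\
&=1+x+x^2+3x^3+5x^4+8x^5+12x^6+18x^7+25x^8+\cdots,
\end{align*}
where $\lambda$ runs over the non-empty partitions.
\end{corollary}

\begin{table}[htbp]
\centering
\begin{tabular}{c|l}
codim & types\\\hline
1 & $\beta[1]$\\
2 & $\beta[1]^2$\\
3 & $\beta[1]^3$, $\beta[2]$, $0[3]$\\
4 & $\beta[1]^4$, $\beta[2]\beta[1]$, $0[3]\beta[1]$, $0[4]$, $0[1,1]$\\
5 & $\beta[1]^5$, $\beta[2]\beta[1]^2$, $0[3]\beta[1]^2$, $0[4]\beta[1]$, $0[1,1]\beta[1]$, $\beta[3]$, $0[5]$, $0[2,1]$
\end{tabular}
\caption{\textit{The beginning of the list of pairwise non-diffeomorphic germs of the stability boundary.}}
\end{table}

\section{Methods}\label{sec:meth}
An equivalence of two germs also matches the germs at nearby points. By induction on the codimension we may assume that those are already classified. So we first ask how far a type is determined by the types below it. Geometric invariants are needed only in the few cases that remain.

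\subsection{Topological tools}
A \emph{Whitney stratification} of a locally closed set is a locally finite partition into smooth submanifolds satisfying Whitney's condition (b). We use the following facts, see \cite{Ma,GWPL}.
\begin{itemize}
\item[(W1)] The connected components of the strata again form a Whitney stratification. The closure of such a component is its union with components of smaller dimension.
\item[(W2)] A point of a stratum $S$ has arbitrarily small neighborhoods homeomorphic to a product of a ball in $S$ with a stratified set, by a homeomorphism that respects the strata.
\item[(W3)] A semi-algebraic manifold satisfies condition (b) over any single point.
\end{itemize}
We also use Alexander duality. If $U\subset\R^\ell$ is an open ball and $F\subset U$ is relatively closed and semi-algebraic, then the boundary map in Borel--Moore homology gives an isomorphism
\begin{equation}\label{eq:alex}
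H^0(U\setminus F;\Z_2)/\text{constants}\;\cong\;H^{BM}_{\ell-1}(F;\Z_2),
\end{equation}
compatible with restriction to smaller balls. Here $H^0(U\setminus F)=H^{BM}_\ell(U,F)$ by Poincar\'e duality.

\subsection{The order on types}
A type is \emph{regular} if $H_1=0$, that is, if each of its partitions has one part. Replacing each partition $\lambda$ in $\tau$ by $(|\lambda|)$ gives a regular type $\reg\tau\le\tau$. A type is \emph{wild} if $\tau=w(\tau)$; this includes $\tau=1$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item The relation $\le$ is a partial order, compatible with products. The maps $H_k$, $\reg$ and $w$ are monotone, and $c$ is strictly monotone.
\item $c(\tau)-c(\reg\tau)=2\sum_{k\ge1}H_k(\tau)$.
\item If $\rho$ is a prime and $\alpha\rho\le\alpha\sigma$, then $\rho\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d=h_0+2\sum_{k\ge1}h_k$, we have
\[
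c(\tau)=H_0(\tau)+2\sum_{k\ge1}H_k(\tau)-(\text{number of complex factors of }\tau).
\]
This gives b). It also shows that $\sigma\le\pi$ implies $c(\sigma)\le c(\pi)$ for a prime $\pi$, with equality only for $\sigma=\pi$. The rest of a) follows from the definition; for $w$, note that no wild prime lies below a tame one.

For c) let $f(\tau)$ be the largest $m$ such that $\rho^m$ is a type and $\rho^m\le\tau$. This function is additive and monotone, and $f(\rho)=1$. Hence $f(\sigma)\ge1$.
\end{proof}

In the next two lemmas $\F$ is either the set of all types or the set of wild types.

\begin{lemma}\label{lem:flat}
Let $\pi,\sigma\in\F$ be primes with the same field and size, and with partitions $\lambda,\mu$. Suppose that every prime of $\F$ strictly below $\pi$ is $\le\sigma$, and that $h_k(\lambda)>h_k(\mu)$. Then $\lambda_1=\dots=\lambda_{k+1}$, unless $\F$ consists of the wild types and $(\pi,\sigma)=(0[2,1],0[3])$.
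\end{lemma}

\begin{proof}
We have $k\ge1$ and $\lambda_{k+1}\ge1$. Replace the first $k$ parts of $\lambda$ by $\lambda_{k+1}$. The resulting prime $\rho\le\pi$ has the same $H_k$ as $\pi$, so $\rho\not\le\sigma$. Hence $\rho=\pi$ or $\rho\notin\F$. In the second case $\rho=0[1,1]$, $k=1$, $\pi=0[m,1]$ with $m\ge2$, and $\sigma=0[m+1]$. Then the wild prime $0[2,1]$ is $\le\pi$ but not $\le\sigma$, so $m=2$.
\end{proof}

If the largest part $b$ of $\lambda$ has multiplicity $q\ge2$, we let $\lambda^+$ be obtained by replacing two parts $b,b$ by $b+1,b-1$. This lowers $h_1,\dots,h_{q-1}$ by one and leaves the other $h_k$ unchanged. For a prime $\pi$ with partition $\lambda$ we write $\pi^+$ accordingly.

\begin{lemma}\label{lem:greatest}
Let $u\in\F$ and suppose that $v$ is the greatest element of $\{\rho\in\F\mid\rho<u\}$. Then $u=\alpha\pi$ and $v=\alpha\sigma$, with $\pi$ prime and $\sigma<\pi$, and one of the following holds:
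\begin{enumerate}
\item $\pi$ is regular;
\item $\sigma=\pi^+$;
\item $\F$ consists of the wild types and $(\pi,\sigma)=(0[2,1],0[3])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\pi_1\cdots\pi_r$ and $v=\sigma_1\cdots\sigma_r$ with $\sigma_j\le\pi_j$ and $\sigma_1\ne\pi_1$. Then $v\le\sigma_1\pi_2\cdots\pi_r<u$, so the first relation is an equality. This gives $\alpha,\pi,\sigma$. By lemma \ref{lem:order}c), every prime of $\F$ strictly below $\pi$ is $\le\sigma$.

Suppose that $\pi$ is not regular. Then $\reg\pi\le\sigma<\pi$, so $\sigma$ is a prime with the same field and size as $\pi$. Let $\lambda,\mu$ be the partitions of $\pi,\sigma$. Unless c) holds, lemma \ref{lem:flat} shows that $\lambda_1$ has multiplicity $q\ge2$. Hence $\pi^+\le\sigma<\pi$. The difference $h_k(\lambda)-h_k(\mu)$ therefore takes only the values $0$ and $1$, and it vanishes for $k=0$ and $k\ge q$, but not identically. It is concave on $0\le k\le q$, because there $h_k(\lambda)$ is affine and $h_k(\mu)$ is convex. So it equals $1$ for $0<k<q$, and $\mu=\lambda^+$.
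\end{proof}

\begin{lemma}\label{lem:twins}
Let $u\ne v$ be wild types with $c(u)=c(v)$ and with the same wild types strictly below them. Then $\{u,v\}=\{\alpha\,\beta[2],\ \alpha\,0[3]\}$ for some $\alpha$.
\end{lemma}

\begin{proof}
Write $u=\alpha u'$ and $v=\alpha v'$, where $u',v'$ have no common factor. They are incomparable, since $c(u')=c(v')$. By lemma \ref{lem:order}c),
\begin{equation}\label{eq:star}
\text{every wild prime strictly below one of $u',v'$ is below the other.}
\end{equation}
Take a prime factor of $u'$ or $v'$ with largest $c$, say a factor of $u'$. It is not $\le v'$, so by \eqref{eq:star} it equals $u'$. We distinguish three cases.

\textbf{Neither is regular.} Then $\reg u'\le v'$. Also $\alpha\reg v'<u$, so $H_0(v')\le H_0(u')$. Hence $v'$ is a prime with the same $H_0$ as $u'$. As $\reg v'\le u'$ too, the fields agree. The partitions $\lambda,\mu$ of $u',v'$ satisfy $h_k(\lambda)>h_k(\mu)$ for some $k$. The exception in lemma \ref{lem:flat} is a comparable pair, so that lemma gives
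\[
k\lambda_1=\lambda_1+\dots+\lambda_k<\mu_1+\dots+\mu_k\le k\mu_1 .
\]
By symmetry $\mu_1<\lambda_1$ as well, a contradiction.

\textbf{Exactly one is regular.} The other one lies above $0[2,1]$ or $\beta[1,1]$, and by \eqref{eq:star} it equals this prime. In the first case the regular one has $c=5$, so it is $\beta[3]$ or $0[5]$. Then $\beta[2]$ violates \eqref{eq:star}. In the second case it has $c=7$, so it is $\beta[4]$, $0[7]$ or $0[4]\beta[2]$. Then $\beta[3]$ or $0[3]$ violates \eqref{eq:star}.

\textbf{Both are regular.} If exactly one has a real factor, then by \eqref{eq:star} it equals $0[3]$. The other has $c=3$ and is $\beta[2]$, as asserted. Otherwise $v'$ is not a prime, since a regular prime is determined by its field and by $c$. Wild primes have $c\ge3$, so $c(u')\ge6$ and all prime factors of $v'$ have $c\le c(u')-3$. Lowering the size of $u'$ by one gives a wild prime with $c\ge c(u')-2$, which violates \eqref{eq:star}.
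\end{proof}

\section{Unfolding of a critical matrix}\label{sec:unf}

\subsection{The local model}\label{sec:model}
Let $\pi$ be a prime with field $\K$, partition $\lambda$ and size $m$. Let $N\in\gl(m,\K)$ be the upper triangular nilpotent Jordan matrix with blocks $\lambda_i$. Put
\[
Y_\pi=\{N+M\mid M\in\gl(m,\K),\ [M,N^T]=0,\ \Im\tr M=0\}.
\]
We regard this as a real vector space with origin $N$. The centralizer of $N^T$ has dimension $d(\lambda)$ over $\K$, so $\dim Y_\pi=c(\pi)$. Let $X_\pi\subset Y_\pi$ be the set of stable matrices. For a type $\tau$, let $Y_\tau$ and $X_\tau$ be the products over its prime factors. The type of a \emph{complex} matrix is the product of the $\beta[\mu]$ over all its eigenvalues on the imaginary axis. The type of a point of $Y_\tau$ is the product of the types of its components.

The set $\cl{X_\pi}$ is topologically a half-space: use as coordinates the traceless part of a matrix and the largest real part of an eigenvalue. The same holds for $\cl\Sigma$.

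The space $Y_\pi$ carries the usual contracting action \cite{Sl}. Let $D$ be diagonal, with entries $\frac{b-1}2,\frac{b-3}2,\dots,\frac{1-b}2$ on each block of size $b$, and put
\begin{equation}\label{eq:action}
t\cdot X=t\,t^{-D}Xt^{D},\qquad t>0 .
\end{equation}
We have $[D,N]=N$, and $\operatorname{ad}D$ has eigenvalues $\le0$ on the centralizer of $N^T$. So \eqref{eq:action} is a linear action on $Y_\pi$ with weights $\ge1$. It preserves types and the signs of the real parts of the eigenvalues.

\begin{lemma}[Arnol'd \cite{A1}]\label{lem:model}
\begin{enumerate}
\item Near $N$ there is an analytic retraction $\Phi$ of $\gl(m,\K)$ onto $Y_\pi$ such that $\Phi(X)$ is similar to $X-i\omega I$ for some real $\omega$, with $\omega=0$ if $\K=\R$.
\item If $A$ has type $\tau$, there is an analytic chart $(\gl(n,\R),A)\to(Y_\tau\times\R^e,0)$ that preserves types. If $A\in\partial\Sigma$, it takes $\Sigma$ to $X_\tau\times\R^e$.
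\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ range over a complement of the centralizer of $A$, and $M$ over the centralizer of $A^*$. Then $(P,M)\mapsto \exp(P)(A+M)\exp(-P)$ is a local diffeomorphism. Applied to $N$ this gives a).

For b) we may take $A$ to be the direct sum of a hyperbolic block, a real nilpotent Jordan matrix, and blocks $i\omega_jI+N_j$ acting on $\C^{m_j}=\R^{2m_j}$. Then $M$ is block diagonal. It is complex linear on each $\C^{m_j}$, because it commutes with the semi-simple part of $A^*$. The factor $\R^e$ collects $P$, the hyperbolic block and the imaginary parts of the traces.
\end{proof}

\begin{lemma}\label{lem:incid}
Every point of $Y_\tau\setminus\{0\}$ has type $<\tau$. Every type $\sigma\le\tau$ occurs in $\cl{X_\tau}$ arbitrarily close to $0$.
\end{lemma}

\begin{proof}
We may take $\tau=\pi$ prime; compare \cite{MP} for what follows. If $X$ has partition $\mu$ at the eigenvalue $z_0$, then $h_k(\mu)$ is the least order of vanishing at $z_0$ of the minors of size $m-k$ of $zI-X$. For $X=N$ choose a minor of order $h_k(\lambda)$. For $X$ near $N$ it has exactly $h_k(\lambda)$ zeros near $0$. Hence $X$ has type $\le\pi$. If the type is $\pi$ and $X\in Y_\pi$, then $X$ is similar to $N$. The orbit of $N$ meets $Y_\pi$ in the isolated point $N$. The action \eqref{eq:action} extends both statements to all of $Y_\pi$.

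Conversely let $\sigma\le\pi$, with complex factors $\beta[\mu^j]$, $j\ge1$, and possibly a real factor $0[\mu^0]$. For $l=1,2,\dots$ put
\[
f_l(z)=\prod_{j\geq1}(z-ij\varepsilon)^{\mu^j_l}\quad(\K=\C),\qquad
f_l(z)=z^{\mu^0_l}\prod_{j\ge1}(z^2+j^2\varepsilon^2)^{\mu^j_l}\quad(\K=\R).
\]
Multiply $f_1$ by the power of $z+\varepsilon$ that makes the degrees add up to $m$. For $\varepsilon>0$, the direct sum of the companion matrices has type $\sigma$ and no eigenvalue with positive real part. As $\varepsilon\to0$ it tends to a nilpotent matrix whose partition $\nu$ satisfies $h_k(\nu)\le h_k(\lambda)$ for all $k$. This is the dominance criterion for $N$ to lie in the closure of the similarity class of that matrix, over $\C$ and over $\R$ \cite{Ge,Dj}. Now apply $\Phi$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:strat}, except minimality]
In the chart of lemma \ref{lem:model}, $T_\tau$ is $\{0\}\times\R^e$. This gives the codimension, and lemma \ref{lem:incid} gives the closures. Every other $T_\sigma$ is the product of $\R^e$ with a semi-algebraic manifold in $Y_\tau$, so condition (b) follows from (W3). The number of eigenvalues with positive real part is locally constant on $T_\tau$. Hence $\partial\Sigma$, like $C$, is a union of components.
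\end{proof}

\subsection{Minimal degenerations}
The singularity in the next lemma is the closure of a minimal nilpotent orbit, as in the work of Kraft and Procesi \cite{KP}.

\begin{lemma}\label{lem:nonman}
Let $u=\alpha\pi$, $v=\alpha\pi^+$ and $a\ge 0$. Then $(T_u\cup T_v)\times\R^a$ is not a topological manifold, with or without boundary, near any point of $T_u\times\R^a$.
\end{lemma}

\begin{proof}
Let the largest part $b$ of the partition of $\pi$ have multiplicity $q$. The set $Z$ of points of type $v$ in $Y_u$ is a manifold of dimension
\[
s=c(u)-c(v)=(2q-2)\dim_\R\K .
\]
By \eqref{eq:action}, $Z\cup\{0\}$ is contractible. So the local homology of $(Z\cup\{0\})\times\R^{e+a}$ at the origin is the reduced homology of $Z$, shifted by $e+a+1$. For a manifold we would have $\tilde H_j(Z)=0$ for $j<s-1$.

Write $N=(J_b\otimes I_q)\oplus N'$, where $J_b$ is a nilpotent Jordan block. Let $O\subset\gl(q,\K)$ be the set of nilpotent matrices of rank one. The matrix $J_b\otimes I_2+I_b\otimes J_2$ has blocks of sizes $b+1$ and $b-1$, by the Clebsch--Gordan rule. Hence $W\mapsto N+((I_b\otimes W)\oplus0)$ embeds $O$ as a closed subset of $Z$. Since $\dim O=s$, the image is a union of components.

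Now $O$ is homotopy equivalent to the manifold of orthonormal $2$-frames in $\K^q$, divided by the scalars of modulus one. There are four cases.
\begin{itemize}
\item $\K=\R$, $q=2$: here $s=2$ and $O$ is disconnected.
\item $\K=\R$, $q\ge3$: here $s\ge4$ and $O$ has a connected double cover, so $\tilde H_1(O)\ne0$.
\item $\K=\C$, $q=2$: here $s=4$ and $O\simeq SO(3)$, so $\tilde H_1(O)\ne0$.
\item $\K=\C$, $q\ge3$: here $s\ge8$ and the frame manifold is $2$-connected, so $\tilde H_2(O)=\Z$.
\end{itemize}
In each case $\tilde H_j(Z)\ne0$ for some $j<s-1$.
\end{proof}

\subsection{Reduction to exceptional pairs}\label{sec:red}
We work in one of two settings. In the first, the spaces $E$ are the sets $C\times\R^a$, and the maps are homeomorphisms between open subsets of such spaces. In the second, the spaces are the sets $\partial\Sigma\times\R^a$, and the homeomorphisms are bi-Lipschitz. In both, a map preserves $\ell=n^2+a=\dim E+1$. The type of a point is that of its first component.

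For a wild type $u\ne1$, let $Z_u\subset E$ be the set of points with wild part $u$. Near a point with wild part $u$ and tame part $t$, lemmas \ref{lem:model} and \ref{lem:incid} give
\begin{equation}\label{eq:Z}
Z_u=\{0\}\times Y_t\times\R^{e+a}\qquad\text{or}\qquad Z_u=\{0\}\times\cl{X_t}\times\R^{e+a}
\end{equation}
in the two settings. So $Z_u$ is a locally closed topological manifold, possibly with boundary, of dimension $\ell-c(u)$.

We call wild types $u$ and $v$ \emph{linked} if some map sends a point with wild part $u$ to a point with wild part $v$.

\begin{proposition}\label{pro:rigid}
Suppose that $1$ is linked only to itself. Suppose also that wild types $\alpha\pi$ and $\alpha\sigma$ are never linked in the following cases:
\begin{itemize}
\item[\rm(I)] $\pi$ is a regular prime and $\sigma<\pi$;
\item[\rm(II)] $\pi=0[2,1]$ and $\sigma=0[3]$;
\item[\rm(III)] $\pi=\beta[2]$ and $\sigma=0[3]$.
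\end{itemize}
Then every map preserves the wild part of every point.
\end{proposition}

\begin{proof}
Otherwise choose linked $u\ne v$ with $c(u)\ge c(v)$, minimizing first $c(u)$ and then $c(v)$. Neither is $1$. Let $g$ send $x\in Z_u$ to $y\in Z_v$. A point near $x$ with wild part $\rho<u$ goes to a point with wild part $\le v$. By the choice of $u$ and $v$, that wild part is again $\rho$. All wild $\rho$ with $1<\rho<u$ occur near $x$, by lemma \ref{lem:incid}. So every wild $\rho<u$ satisfies $\rho\le v$.

If $c(u)=c(v)$, the same holds with $u$ and $v$ interchanged. Then lemma \ref{lem:twins} puts us in case (III).

Let $c(v)<c(u)$. Then $\dim Z_v>\dim Z_u$, so some points of $Z_v$ near $y$ do not come from $Z_u$. Hence $v<u$, and $v$ is the greatest wild type below $u$. Near $x$ the map $g$ takes $Z_v$ into $Z_v$. It also takes $Z_u$ into $Z_v$, since $Z_u\subset\cl{Z_v}$ and $Z_v$ is closed near $y$. No other point is sent to $Z_v$. Therefore $Z_u\cup Z_v=g^{-1}(Z_v)$ is a manifold, possibly with boundary, near $x$.

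Cases (I) and (II) being excluded, lemma \ref{lem:greatest} gives $u=\alpha\pi$ and $v=\alpha\pi^+$. There are points of type exactly $u$ arbitrarily close to $x$. Near such a point $Z_u\cup Z_v=(T_u\cup T_v)\times\R^a$, because $H_0(u)=H_0(v)$. This contradicts lemma \ref{lem:nonman}.
\end{proof}

\section{Local topology of the critical set}\label{sec:crit}

\subsection{The domains near a critical matrix}
Let $\pi$ be a prime of size $m$. Let $U_k\subset Y_\pi$ consist of the hyperbolic matrices with exactly $k$ eigenvalues in the right half-plane, counted with multiplicity.

\begin{lemma}\label{lem:conn}
The sets $U_0,\dots,U_m$ are non-empty and connected.
\end{lemma}

\begin{proof}
The set $G_k$ of $k$-dimensional $N$-invariant subspaces of $\K^m$ is compact, non-empty and connected; compare \cite{Sh}. Indeed, for $k\geq1$ it is the image of the space of pairs $(l,V)$, with $V\in G_k$ and $l$ a line in $V\cap\ker N$. This compact space maps onto the projective space of $\ker N$. The fibers are connected by induction, applied to $\K^m/l$.

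For a subspace $V$ let $Q_V$ be $+1$ on $V$ and $-1$ on $V^\perp$. Let $\mathcal B$ be a ball of radius $2\varepsilon$ about $N$, in the operator norm, on which $\Phi$ is defined. The matrices $N+\varepsilon Q_V$ with $V\in G_k$ are hyperbolic, with $k$ unstable eigenvalues. They lie in one component $\mathcal B_k$ of the set of hyperbolic matrices in $\mathcal B$. So $\Phi(\mathcal B_k)$ is a non-empty connected subset of $U_k$.

Let $X\in U_k$ and let $V_t$ be the unstable subspace of $t\cdot X$. Along a sequence $t\to0$ we have $V_t\to V\in G_k$. The path $t\cdot X+sQ_{V_t}$, $0\le s\le\varepsilon$, is block triangular with respect to $V_t\oplus V_t^\perp$, and so consists of hyperbolic matrices. For small $t$ in the sequence it lies in $\mathcal B$ and ends close to $N+\varepsilon Q_V$. Thus $t\cdot X\in\mathcal B_k$, and $X$ is joined in $U_k$ to $\Phi(\mathcal B_k)$.
\end{proof}

By \eqref{eq:action} the same holds in every ball about the origin, for a norm in which the weight spaces are orthogonal. So at a matrix of type $\tau$, the local components of the complement of $C$ are products of sets $U_k$, one for each prime factor.

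Let $\Gamma_\tau$ be the graph with these components as vertices. Two of them are joined if they are the two sides of $C$ at points of type $0[1]$ or $\beta[1]$ arbitrarily close to the origin. Crossing $C$ at such a point changes one index $k$. The change is $1$ in a complex factor, and $1$ or $2$ in a real factor. All such crossings occur: $N$ is a limit of nilpotent matrices with one Jordan block, and near those every polynomial close to $z^m$ is a characteristic polynomial. Hence $\Gamma_\tau$ is the Cartesian product of the following graphs on $\{0,\dots,m\}$:
\begin{itemize}
\item the \emph{path}, for each complex factor of size $m$ and for $0[1]$;
\item the \emph{squared path}, with edges between vertices at distance $1$ or $2$, for a real factor of size $m\ge2$.
\end{itemize}

\begin{lemma}\label{lem:reg}
A homeomorphism between open subsets of spaces $C\times\R^a$ preserves $\reg\tau$ at every point, up to replacing $0[1]$ by $\beta[1]$.
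\end{lemma}

\begin{proof}
Consider the sheaf of local homology of $C\times\R^a$ in degree $\ell-1$, with coefficients in $\Z_2$. By \eqref{eq:alex}, its stalk at a point of type $\tau$ is the space of functions on the vertices of $\Gamma_\tau$, modulo constants. It has dimension one exactly at points of type $0[1]$ or $\beta[1]$. Evaluation of sections at nearby points of this kind gives the functionals $f\mapsto f(p)+f(q)$, where $pq$ is an edge. So the edges, with their linear dependences over $\Z_2$, are a topological invariant. In other words, the cycle matroid of $\Gamma_\tau$ is an invariant.

A $3$-connected graph is determined by its cycle matroid among graphs without isolated vertices \cite{Wh}. The product of a $2$-connected graph $G$ with a connected graph on at least two vertices is $3$-connected. To see this, delete two vertices. If they lie in different copies of $G$, all copies remain connected and adjacent copies remain joined. If they lie in the same copy, each remaining vertex of that copy is joined to all adjacent copies.

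Squared paths and products of two paths are $2$-connected. So the graphs $\Gamma_\tau$ that are not $3$-connected are among the paths, the squared paths and the products of two paths. These three classes differ in the length of a shortest cycle. Within each class, the rank and the number of edges determine the graph. For paths of lengths $i$ and $j$, these numbers are $ij+i+j$ and $2ij+i+j$. Thus $\Gamma_\tau$ is an invariant.

A finite connected graph is uniquely a Cartesian product of indecomposable graphs \cite{Sa}. In a non-trivial product every vertex has two non-adjacent neighbors. The vertex $0$ of a path or squared path does not, so these graphs are indecomposable. They are pairwise non-isomorphic, and the lemma follows.
\end{proof}

\subsection{Classification and minimality}
\begin{proof}[Proof of theorem \ref{thm:top}]
For both $0[1]$ and $\beta[1]$ the model is a line in which only the origin is critical. So c) implies b), by lemma \ref{lem:model}. Clearly b) implies a).

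For the remaining implication, first note that no homeomorphism sends a point of type $0[1,1]$ to one of type $0[2]$. By lemma \ref{lem:reg} it would preserve the set of points having one of these two types. This set is a manifold at the second point, and by lemma \ref{lem:nonman} it is not at the first.

A type lies above $0[1,1]$ exactly when it has a non-regular real factor. So this property is preserved too, which excludes case (II) of proposition \ref{pro:rigid}. Its other hypotheses follow from lemma \ref{lem:reg}. Hence wild parts are preserved. Up to replacing $0[1]$ by $\beta[1]$, the tame part is determined by the invariant of lemma \ref{lem:reg} and by whether there is a non-regular real factor. So a) implies c).
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:strat}, minimality for $C$]
Along a connected stratum of any Whitney stratification, the homeomorphism type of the germ of $C$ is constant by (W2). By theorem \ref{thm:top}, so is $c$. The only type near a point of type $\tau$ with the same $c$ is $\tau$. So the type is constant on the stratum.
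\end{proof}

\section{The stability domain}\label{sec:stab}

\subsection{Volume near a boundary point}
Let $B_r$ be the ball of radius $r$ about the origin of $Y_\tau$, and put
\[
V_\tau(r)=r^{-c(\tau)}\vol(X_\tau\cap B_r),\qquad \theta(\tau)=\liminf_{r\to0}\frac{\log V_\tau(r)}{\log r}.
\]
The number $\theta(\tau)\ge0$ does not depend on norms or local coordinates. It is finite, by \eqref{eq:action}. For product norms $V_\tau$ is multiplicative in $\tau$. Hence
\begin{equation}\label{eq:add}
\theta(\alpha\pi)=\theta(\alpha)+\theta(\pi)\qquad\text{whenever}\qquad V_\pi(r)\asymp r^{\theta(\pi)},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants as $r\to0$.

\begin{lemma}\label{lem:vol}
We have $V_\pi(r)\asymp r^{\theta(\pi)}$ for the following primes, with
\[
\theta(\beta[m])=\frac{(m-1)^2}2,\qquad\theta(0[m])=\Big\lfloor\frac{(m-1)^2}4\Big\rfloor,\qquad\theta(0[1,1])=\theta(0[2,1])=0 .
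\]
If $\tau$ is regular, the tangent cone of $\cl{X_\tau}$ at the origin contains no line.
\end{lemma}

The last statement is known, see \cite{L1,BO}; it comes out of the same computation.

\begin{proof}
Let $\pi$ be regular of size $m$. A point of $Y_\pi$ is $X=N+\sum_k\gamma_k(N^T)^{k-1}$. The coefficient of $z^{m-k}$ in its characteristic polynomial is $-(m-k+1)\gamma_k$ plus a polynomial in $\gamma_1,\dots,\gamma_{k-1}$. So we may use as coordinates the coefficients of
\[
\det(zI+iX)=z^m+\sum_{k=1}^m(x_k+iy_k)z^{m-k}=P(z)+iQ(z).
\]
For $\K=\C$ the only constraint is $x_1=0$. For $\K=\R$ the constraints are $x_k=0$ for odd $k$ and $y_k=0$ for even $k$.

Stability means that all roots $\xi_j+i\eta_j$ have $\eta_j>0$. This property is preserved when $Q$ is replaced by $sQ$ with $s>0$, because a real root of $P+isQ$ is a root of $P+iQ$. It is also preserved by scaling the roots. So $X_\pi$ is invariant under
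\[
\delta_r:\quad x_k\mapsto r^{k/2}x_k,\qquad y_k\mapsto r^{(k+1)/2}y_k .
\]
The coordinates $y_1$ and $x_2$ have weight $1$, and all others have larger weight. (For $m=1$ put $x_2=0$.) On $X_\pi$ we have
\[
\sum\eta_j=-y_1,\qquad\sum\xi_j^2=\sum\eta_j^2-y_1^2-2x_2\le-2x_2 .
\]
Thus $X(r)=X_\pi\cap\{|y_1|,|x_2|\le r\}=\delta_rX(1)$ is bounded. For $r\le1$ we get $X_\pi\cap B_r\subset X(r)\subset B_{\kappa r}$, with $\kappa$ constant. Hence $\vol(X_\pi\cap B_r)\asymp\det\delta_r$, and $\theta(\pi)$ is the sum over all coordinates of the weight minus one. This sum is
\[
\sum_{k=2}^m\frac{k-2}2+\sum_{k=1}^m\frac{k-1}2\quad(\K=\C),\qquad\sum_{k=1}^m\big(\lceil k/2\rceil-1\big)\quad(\K=\R),
\]
which gives the stated values. On the tangent cone $y_1\le0$, $x_2\le0$, and all other coordinates vanish. A product of such cones contains no line.

The set $X_{0[1,1]}$ is an open cone, so there $V\asymp1$. Finally $Y_{0[2,1]}$ consists of the matrices
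\[
\begin{pmatrix}a&1&0\\b&a&p\\q&0&f\end{pmatrix},
\]
with characteristic polynomial $(z-a)^2(z-f)-b(z-f)-pq=z^3+a_1z^2+a_2z+a_3$. Stability means that $a_1$, $a_3$ and $a_1a_2-a_3$ are positive. Their terms of lowest order are $-2a-f$, $bf-pq$ and $2ab+pq$. All three are positive at $a=b=f=-1$, $p=q=0$. So $X_{0[2,1]}$ contains the germ of an open cone, and again $V\asymp1$.
\end{proof}

For a point $x\in\partial\Sigma\times\R^a$ let $\theta(x)$ be $\theta$ of its type. Although it measures the volume of the domain, it depends only on the boundary as a metric space.

\begin{lemma}\label{lem:theta}
Bi-Lipschitz homeomorphisms between open subsets of spaces $\partial\Sigma\times\R^a$ preserve $\theta$.
\end{lemma}

\begin{proof}
Let $\Omega,\Omega'\subset\R^\ell$ be the two domains of the form $\Sigma\times\R^a$, and let $g$ be such a map, with $g(x)=y$. By symmetry it suffices to prove $\theta(y)\ge\theta(x)$ when $\theta(x)>0$. In that case $\Omega_r=\Omega\cap B(x,r)$ has volume $o(r^\ell)$. Consequently all points of $\Omega_r$ lie within $o(r)$ of $\partial\Omega$.

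Extend $g$ to a Lipschitz map $G:\R^\ell\to\R^\ell$, and let $\kappa$ be a Lipschitz constant for $G$ and $g^{-1}$. Put $U=B(y,r/2\kappa)$. For small $r$, the points of $\cl\Omega$ at distance $r$ from $x$ are sent outside $U$, since their images have distance at least $r/\kappa-o(r)$ from $y$. So $G$ maps the manifold with boundary
\[
M=\cl\Omega\cap B(x,r)\cap G^{-1}(U)
\]
properly to $U$. It maps $\partial M$ homeomorphically onto $\partial\Omega'\cap U$.

The mod $2$ degree of $G|_M$ is a locally constant function on $U\setminus\partial\Omega'$. Its image under \eqref{eq:alex} is $g_*[\partial M]=[\partial\Omega'\cap U]$. The indicator function of $\Omega'$ has the same image, so the two functions differ by a constant. Hence $G(\Omega_r)$ contains $U\cap\Omega'$ or $U\setminus\cl{\Omega'}$.

In the local model the exterior of $\Omega'$ contains a half-space, on which one component has trace with positive real part. So $U\setminus\cl{\Omega'}$ has volume $\asymp r^\ell$ and cannot lie in $G(\Omega_r)$. It follows that $\vol(U\cap\Omega')\le\kappa^\ell\vol\Omega_r$, and $\theta(y)\ge\theta(x)$.
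\end{proof}

\subsection{Classification of the singularities}
The models of the tame primes are cones. For $0[1]$ and $\beta[1]$ we have a half-line. For $0[2]$ we have a quadrant, in the coordinates $y_1,x_2$. Writing a real $2\times2$ matrix as $\left(\begin{smallmatrix}-s+\zeta_1&\zeta_2+z\\ \zeta_2-z&-s-\zeta_1\end{smallmatrix}\right)$ gives
\begin{equation}\label{eq:00}
X_{0[1,1]}=\{(s,z,\zeta)\in\R\times\R\times\R^2\mid s>0,\ s^2+z^2>|\zeta|^2\}.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:lip}]
\textbf{From a) to c).} We check the hypotheses of proposition \ref{pro:rigid} with lemma \ref{lem:theta}. By \eqref{eq:add} and lemma \ref{lem:vol}, tame factors do not affect $\theta$. Every wild type other than $1$ lies above $\beta[2]$ or $0[3]$. So a point has wild part $1$ exactly when $\theta$ vanishes near it, and $1$ is linked only to itself.

By \eqref{eq:add} it remains to see that $\theta(\pi)\ne\theta(\sigma)$ in the three exceptional cases. In (II) the values are $0$ and $1$. In (III) they are $\frac12$ and $1$. In (I) the type $\sigma$ is regular, and we claim that $\theta(\sigma)<\theta(\pi)$. If $\pi=\beta[m]$ and $\sigma=\prod\beta[m_j]$, this follows from $\sum(m_j-1)<m-1$. If $\pi=0[m]$, use that $\theta(0[m])$ is superadditive in $m$ and strictly increasing for $m\ge2$, and that $\theta(\beta[k])<k(k-1)=\theta(0[2k])$ for $k\ge2$.

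So wild parts are preserved. If the common wild part $u$ of $A$ and $A'$ is $1$, both tame parts are non-empty. If $u\ne1$, then by \eqref{eq:Z} the tame part is non-empty exactly at the boundary points of the manifold $Z_u$.

\textbf{From c) to b).} By lemma \ref{lem:model} it suffices to map $X_t$ onto a half-space by an ambient bi-Lipschitz map, for each non-empty product $t$ of tame primes. In \eqref{eq:00} change the polar angle in the $(s,z)$-plane piecewise linearly, so that $s>0$ becomes $s>|z|$. The set becomes
\[
s>\sqrt{\max(z^2,\ |\zeta|^2-z^2)} .
\]
The right hand side is homogeneous of degree one and locally Lipschitz away from $0$. So it is Lipschitz, and subtracting it from $s$ gives a half-space. Thus $X_t$ is equivalent to a product of half-spaces. This is a proper open convex cone, hence again the region above a Lipschitz graph.

That b) implies a) is clear.
\end{proof}

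\begin{proof}[Proof of theorem \ref{thm:smooth}]
The tame models and lemma \ref{lem:model} show that c) implies b), and b) implies a).

Assume a). The diffeomorphism is locally bi-Lipschitz, so by the preceding proof it preserves the wild part of every point. Let $u$ be the common wild part of $A$ and $A'$, and let $t,t'$ be their tame parts. In suitable analytic coordinates near $A$, the boundary points with wild part $u$ form a closed cone. It is $\cl{X_t}\times\R^{e+a}$ if $u\ne1$ and $\partial X_t\times\R^{e+a}$ if $u=1$. The derivative of the diffeomorphism maps it linearly onto the corresponding cone at $A'$.

None of the four tame models is invariant under translation along a line. So neither is $X_t$, nor its boundary. The largest subspace of translations preserving the cone therefore has dimension $e+a=\ell-c(u)-c(t)$. This gives $c(t)=c(t')$. Moreover the cone is a finite union of polyhedral cones exactly when $0[1,1]$ is not a factor of $t$. These two invariants determine $t$ up to the replacements in c).
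\end{proof}

\begin{proof}[Proof of corollary \ref{cor:count}]
A generic family is transverse to all $T_\tau$. At a boundary point of type $\tau$, its composition with the projection to $Y_\tau$ is a submersion. So $c(\tau)\le p$ and the stability domain is locally $X_\tau\times\R^{p-c(\tau)}$. Every type with $c(\tau)\le p$ has $H_0(\tau)\le2p\le n$, and hence occurs in an open set of families. By theorem \ref{thm:smooth} the classes correspond to the types without a factor $0[1]$ or $0[2]$. The series counts these by codimension.
\end{proof}

\subsection{Minimality of the stratification}
The argument used for $C$ does not apply to $\partial\Sigma$, since all germs of $\partial\Sigma$ are homeomorphic.

\begin{proof}[Proof of theorem \ref{thm:strat}, minimality for $\partial\Sigma$]
In this proof $T_\rho$ stands for $T_\rho\cap\partial\Sigma$. Fix any Whitney stratification of $\partial\Sigma$. We show by induction on $m$ that the type is locally constant along strata at points with $c\le m$. Restrict to the open set where $c\le m$ and replace the strata by their components. Let $c(\tau)=m$, so that $T=T_\tau$ is closed. We must show that $T$ is a union of strata.

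\textbf{A stratum $S$ that contains a neighborhood in $T$ of a point $A$ has $\dim S=\dim T$.} Suppose that $\dim S>\dim T$. The tangent space of $S$ at $A$ lies in the tangent cone of $\cl\Sigma$. So by lemma \ref{lem:vol} the type $\tau$ is not regular.

For $B\in S$ near $A$, (W2) gives a homeomorphism $g_B$ from the germ of $\partial\Sigma$ at $A$ to the germ at $B$, which moves points along paths in strata. It preserves $S$. Points outside $S$ near $A$ have type $<\tau$, so by induction $g_B$ preserves their types. Hence
\begin{equation}\label{eq:acc}
\text{if $T_\rho\setminus S$ accumulates at $A$, then every $B\in S$ near $A$ has type $\ge\rho$.}
\end{equation}

We claim that near $A$ the set $S\setminus T$ has a single type $\sigma$, with $c(\sigma)\le m-2$. If $\dim S\ge\dim T+2$, this follows from connectedness and the induction hypothesis. Otherwise $S\setminus T$ has two sides, of types $\sigma_1,\sigma_2<\tau$. For reasons of dimension, \eqref{eq:acc} then applies to every $\rho$ with $1<\rho<\tau$ and $c(\rho)\le m-2$. In particular it applies to $\reg\tau$, so $\reg\sigma_j=\reg\tau$. By lemma \ref{lem:order}b), $m-c(\sigma_j)$ is even, hence at least $2$. Now \eqref{eq:acc} applies to $\sigma_1$ and $\sigma_2$, and gives $\sigma_1=\sigma_2$. This proves the claim.

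For every other $\rho$ with $1<\rho<\tau$, the set $T_\rho$ misses $S$ near $A$. By \eqref{eq:acc}, $\sigma$ is therefore the greatest type below $\tau$. In particular no type below $\tau$ has $c=m-1$. So $\tau$ has no regular prime factor, because each of the steps
\[
0[k-1]<0[k],\qquad\beta[k-1]\beta[1]<\beta[k]\quad(k\ge2),\qquad 1<0[1],\qquad1<\beta[1]
\]
changes $c$ by one. Lemma \ref{lem:greatest} now gives $\tau=\alpha\pi$ and $\sigma=\alpha\pi^+$. But for $B\in S\setminus T$, the map $g_B$ takes the germ of $T\cup T_\sigma=S\cup(T_\sigma\setminus S)$ onto the germ of the manifold $T_\sigma$. This contradicts lemma \ref{lem:nonman}.

\textbf{Conclusion.} Let $T^\circ$ be the set of points of $T$ near which $T$ lies in one stratum. It is open and dense in $T$, since the strata are locally closed and locally finite in number. Let a stratum $S$ meet $T^\circ$. Then $\dim S=\dim T$, so $S\cap T^\circ$ is open in $S$.

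Let $B\in S$ be a limit point of $S\cap T^\circ$. By (W1), no other stratum of dimension $\dim T$ comes near $B$. So near $B$ the set $T^\circ$, and hence $T$, lies in $S$. Thus $B\in T^\circ$. As $S$ is connected, $S\subset T^\circ$. So $T^\circ$ is a union of strata, and by (W1) so is its closure $T$.
\end{proof}

\section{Eigenvalue configurations near a semi-simple resonance}\label{sec:L}
A matrix in $\gl(2m,\R)$ in semi-simple $1$:$1$:$\,\cdots$:$1$ resonance has type $\beta[1,\dots,1]$, of codimension $2m^2-1$. By theorem \ref{thm:strat}, the types near it are all products $\prod\beta[\mu^j]$ with $\sum|\mu^j|\le m$. By theorems \ref{thm:top} and \ref{thm:smooth}, no two non-empty types among them give homeomorphic germs of $C$ or $C^1$-equivalent germs of $\partial\Sigma$. By lemma \ref{lem:conn}, the critical set cuts a suitable neighborhood into exactly $m+1$ domains.

For $m=2$ we obtain table \ref{tab:L}, which groups the twenty strata of \cite{HK} into five types.

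\begin{table}[htbp]
\centering
\begin{tabular}{l|c|l}
type & codim & strata of \cite{HK}\\\hline
$1$ & 0 & $V_1,\dots,V_4$\\
$\beta[1]$ & 1 & $S_1,\dots,S_4$\\
$\beta[1]^2$ & 2 & $L_1,\dots,L_6$, $P_5$, $P_6$\\
$\beta[2]$ & 3 & $P_1,\dots,P_4$\\
$\beta[1,1]$ & 7 & none (the center of the $3$-sphere)
\end{tabular}
\caption{\textit{Types near the $1$:$1$ resonance $L\in\gl(4,\R)$.}}\label{tab:L}
\end{table}

\begin{remark}
In $\gl(4,\R)$ the domains $V_2$ and $V_4$ lie in the same local component. At the matrices corresponding to $P_5$ and $P_6$, the critical set is a transverse crossing of two smooth hypersurfaces, by lemma \ref{lem:model}. The self-tangency found there in \cite{HK} is thus a property of the reduced unfolding, which is not transverse to $T_{\beta[1]^2}$ at these points.
\end{remark}

\end{document}
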